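\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, hyperref}
\usepackage[noabbrev,capitalise]{cleveref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\eqdef}{\mathrel{:=}}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\JI}{\mathcal{JI}}
\newcommand{\Out}{\mathrm{Out}}
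\newcommand{\In}{\mathrm{In}}

\title{The realization problem for canonical join complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We address the question of E.~Barnard asking which graphs are canonical join graphs of congruence uniform lattices.
We first show that the complement of a triangle-free graph is a canonical join graph if and only if this triangle-free graph is $3$-colorable.
We also show that every graph is an induced subgraph of a canonical join graph, while almost no graph is itself a canonical join graph.
We then prove that recognizing canonical join graphs is NP-complete, both for congruence uniform lattices and for all finite semidistributive lattices, even when the canonical join complex has bounded dimension.
Finally, the problem remains NP-complete when the labels of the vertices prescribe the order in which the lattice is built by interval doublings.
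\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:intro}

The canonical join representations of the elements of a finite semidistributive lattice form a simplicial complex, called its canonical join complex~\cite{Reading, Barnard}.
This complex is flag~\cite{Barnard}, and is thus determined by its graph, called the canonical join graph.
For distributive lattices, the graphs which arise are the incomparability graphs of posets, so that they are characterized by forbidden induced subgraphs and can be recognized in polynomial time.
E.~Barnard asked which labeled graphs arise for congruence uniform lattices, that is, for the lattices constructed by successive interval doublings~\cite[Qu.~5.6]{Barnard}.
She also asked whether the class of canonical join complexes is closed under induced subcomplexes~\cite[Qu.~5.5]{Barnard}.
A.~Segovia gave a counterexample to this second question~\cite{Segovia}, using the description of finite semidistributive lattices by factorization systems due to N.~Reading, D.~Speyer and H.~Thomas~\cite{ReadingSpeyerThomas}.
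We use the same description to answer the first question, in the sense that we determine its complexity.

In the first part of this paper, we study the complement of the canonical join graph, that we call the conflict graph.
We prove that all $3$-colorable graphs are conflict graphs of congruence uniform lattices, and that a triangle-free graph is the conflict graph of a semidistributive lattice only if it is $3$-colorable (\cref{thm:triangleFree}).
We obtain a similar characterization when the order of the doublings is prescribed (\cref{thm:triangleFreeOrdered}).
We then show that no induced subgraph is forbidden in a canonical join graph (\cref{prop:universal}), which strengthens the negative answer of~\cite{Segovia}, although almost all graphs fail to be canonical join graphs (\cref{prop:random}).

In the second part of this paper, we prove that the realization problem is NP-complete (\cref{thm:main}).
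A labeling of the canonical join graph may be arbitrary, or may record the order in which the doublings create the join irreducibles.
We treat both readings, as well as the problem for all finite semidistributive lattices.
In all three cases, the problem is already NP-complete for complexes of bounded dimension, so that its difficulty does not come from the size of the lattice to be constructed.
Consequently, none of these classes of graphs can be recognized in polynomial time unless $\mathrm{P} = \mathrm{NP}$, and none can be described by obstructions verifiable in polynomial time unless $\mathrm{NP} = \mathrm{coNP}$.


\section{The conflict graph of a finite semidistributive lattice}
\label{sec:conflict}

This section translates the realization of a graph by a lattice into a problem on digraphs.
We first recall the necessary material on canonical join complexes, factorization systems and doublings (\cref{subsec:recollection}), and we derive some restrictions on the factors of an arrow (\cref{subsec:factors}).
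We then characterize the triangle-free conflict graphs (\cref{subsec:triangleFree}), and discuss induced subgraphs and random graphs (\cref{subsec:induced}).


\subsection{Recollection on lattices}
\label{subsec:recollection}

All lattices and graphs in this paper are finite.
The results of this section are known, and we refer to~\cite{FreeseJezekNation, Day, Barnard, ReadingSpeyerThomas} for more details.
Statement numbers in~\cite{Barnard, ReadingSpeyerThomas} are those of the arXiv versions.

\subsubsection{Canonical join complexes}

A lattice~$L$ is \defn{semidistributive} if $x \join y = x \join z$ implies ${x \join (y \meet z) = x \join y}$, and dually.
We denote by~$\JI(L)$ its set of join irreducible elements, and by~$j_\star$ the element covered by~$j \in \JI(L)$.
In a semidistributive lattice, the set $\set{y \in L}{y \ge j_\star \text{ and } y \not\ge j}$ has a maximum~$\kappa(j)$, and $\kappa$ is a bijection from the join irreducibles to the meet irreducibles.
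Moreover, each~$x \in L$ has a \defn{canonical join representation}: an irredundant expression~$x = \bigvee J$ such that, whenever~$x = \bigvee J'$, each element of~$J$ is below an element of~$J'$.

\begin{definition}
The \defn{canonical join complex} of a semidistributive lattice~$L$ is the simplicial complex on~$\JI(L)$ formed by all canonical join representations.
Its graph is the \defn{canonical join graph} of~$L$, and the complement of this graph is the \defn{conflict graph} of~$L$.
\end{definition}

\subsubsection{Factorization systems}

By a \defn{digraph}, we mean a finite set with a \textbf{reflexive} relation~$\to$.
Two distinct vertices~$x$ and~$y$ are adjacent in its \defn{underlying graph} when~$x \to y$ or~$y \to x$.
We let $\Out(x) \eqdef \set{y}{x \to y}$ and $\In(x) \eqdef \set{y}{y \to x}$, and we extend these notations to sets of vertices by taking unions.
We write
\[
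x \onto y \iff \Out(y) \subseteq \Out(x)
\qquad\text{and}\qquad
x \into y \iff \In(x) \subseteq \In(y).
\]
Both relations are transitive, and both imply~$x \to y$.

\begin{definition}[\cite{ReadingSpeyerThomas}]
\label{def:system}
A \defn{factor} of an arrow~$i \to k$ is a vertex~$g$ such that~$i \onto g \into k$.
A digraph is a \defn{two-acyclic factorization system} (or \defn{system} for short) if
\begin{itemize}
\item each arrow has a factor,
\item each of the conditions $x \onto y \onto x$, $x \into y \into x$ and~$x \onto y \into x$ implies~$x = y$.
\end{itemize}
\end{definition}

Reversing all arrows sends systems to systems and exchanges the roles of~$\onto$ and~$\into$.
This is the symmetry we refer to when we argue by duality.

\begin{proposition}[{\cite[Thm.~1.2 \& Thm.~5.12]{ReadingSpeyerThomas}}]
\label{prop:RST}
For a semidistributive lattice~$L$, let~$D(L)$ be the digraph on~$\JI(L)$ where~$i \to k$ if and only if~$i \not\le \kappa(k)$.
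Then
\begin{enumerate}[(i)]
\item $D(L)$ is a system, and each system is isomorphic to~$D(L)$ for some semidistributive lattice~$L$,
\item the faces of the canonical join complex of~$L$ are the sets with no arrow between distinct elements.
\end{enumerate}
In particular, the conflict graph of~$L$ is the underlying graph of~$D(L)$, and its independent sets are the faces of the canonical join complex.
\end{proposition}

\subsubsection{Doublings}

The \defn{doubling} of an interval~$I \eqdef [a,b]$ in a lattice~$L$ is the subposet~$L[I]$ of~$L \times \{0 < 1\}$ formed by the pairs~$(x,0)$ with~$x \le b$ and the pairs~$(x,1)$ with~$x \in I$ or~$x \not\le b$.
It is a lattice, the projection~$\pi : L[I] \to L$ is a lattice homomorphism, and $L[I]$ is semidistributive when~$L$ is.
A lattice is \defn{congruence uniform} if and only if it is obtained from the one-element lattice by a sequence of interval doublings~\cite{Day}.
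The corresponding operation on digraphs is the following.

\begin{definition}
\label{def:extension}
Let~$A$ and~$B$ be two sets of vertices of a digraph~$D$ with no arrow from~$A$ to~$B$ (so that~$A \cap B = \varnothing$).
The \defn{extension} of~$D$ by~$(A,B)$ is obtained by adding a new vertex~$v$, with its loop, the arrows from~$v$ to~$\Out(A)$, and the arrows from~$\In(B)$ to~$v$.
A digraph on a totally ordered set is \defn{constructible} if it is obtained from the empty digraph by successive extensions which create its vertices in increasing order.
\end{definition}

The effect of a doubling is discussed in~\cite[Sect.~4]{Barnard} and in~\cite{ReadingSpeyerThomas}.
We include a proof of the precise form that we need.

\begin{proposition}
\label{prop:doubling}
For a semidistributive lattice~$L$, the digraphs~$D(L[I])$ for the intervals~$I$ of~$L$ are precisely the extensions of~$D(L)$.
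Hence, the constructible digraphs are the digraphs~$D(L)$ of the congruence uniform lattices~$L$, with the join irreducibles ordered as they are created by a sequence of doublings.
\end{proposition}

\begin{proof}
Let~$I \eqdef [a,b]$, and denote by~$x_\downarrow$ and~$x^\uparrow$ the minimum and maximum of the fiber~$\pi^{-1}(x)$.
For~$x \in L$ and~$z \in L[I]$, the definition of~$L[I]$ gives
\[
x_\downarrow \le z \iff x \le \pi(z)
\qquad\text{and}\qquad
z \le x^\uparrow \iff \pi(z) \le x.
\]
In particular, $x \mapsto x_\downarrow$ preserves joins, and~$j_\downarrow$ is join irreducible for each~$j \in \JI(L)$.
The element~$v \eqdef (a,1)$ only covers~$(a,0)$, and each element of~$L[I]$ has the form~$x_\downarrow$ or~$x_\downarrow \join v$.
The join irreducibles of~$L[I]$ are thus~$v$ and the elements~$j_\downarrow$.
As the element covered by~$j_\downarrow$ projects to~$j_\star$, the two equivalences above yield~$\kappa(j_\downarrow) = \kappa(j)^\uparrow$.
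The elements above~$(a,0)$ but not above~$v$ are the pairs~$(x,0)$ for~$x \in I$, so that~$\kappa(v) = (b,0)$.
Identifying~$j_\downarrow$ with~$j$, we obtain that~$D(L[I])$ restricts to~$D(L)$, that~$v \to k$ if and only if~$a \not\le \kappa(k)$, and that~$k \to v$ if and only if~$k \not\le b$.

As in the canonical complex of~\cite{AlbertinPilaud}, we now record the interval~$I$ by a join representation of~$a$ and a meet representation of~$b$.
Namely, any~$a, b \in L$ can be written as~$a = \bigvee A$ and~$b = \bigwedge \kappa(B)$ with~$A, B \subseteq \JI(L)$, and~$a \le b$ if and only if there is no arrow from~$A$ to~$B$.
Since~$a \not\le \kappa(k)$ means~$k \in \Out(A)$ and~$k \not\le b$ means~$k \in \In(B)$, the digraph~$D(L[I])$ is the extension of~$D(L)$ by~$(A,B)$.
\end{proof}

This leads to three notions of realizability, each of which implies the previous one.

\begin{definition}
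\label{def:realizable}
A graph~$H$ is
\begin{itemize}
\item \defn{realizable} if it is the underlying graph of a system,
\item \defn{uniformly realizable} if it is the underlying graph of a constructible digraph, for some total order on its vertices,
\item \defn{realizable in order} if its vertex set comes with a total order, and it is the underlying graph of a constructible digraph for this order.
\end{itemize}
\end{definition}

By \cref{prop:RST,prop:doubling}, these conditions say that the complement of~$H$ is the canonical join graph of, respectively, a semidistributive lattice, a congruence uniform lattice, and a congruence uniform lattice whose join irreducibles are created in the given order.

\begin{example}[Distributive lattices]
\label{exm:distributive}
Consider a poset~$\prec$, and let~$x \to y$ if and only if~$x \succeq y$.
This is the system of the lattice of lower sets of~$\prec$, and its underlying graph is the comparability graph of~$\prec$.
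It is constructible for \textbf{any} total order on its vertices.
Indeed, to add a vertex~$v$, take for~$A$ (resp.~$B$) the set of already created vertices which are below (resp.~above)~$v$ for~$\prec$.
\end{example}


\subsection{Factors}
\label{subsec:factors}

All our obstructions come from two observations.
The first one locates the factors of an arrow in the underlying graph.
Its third item already appears in~\cite[Sect.~2.2]{ReadingSpeyerThomas}.

\begin{lemma}
\label{lem:factors}
Let~$g$ be a factor of an arrow~$i \to k$ between distinct vertices of a system.
Then
\begin{enumerate}[(i)]
\item either~$g \in \{i,k\}$, or~$i$, $g$ and~$k$ form a triangle,
\item if~$z \notin \{i,k\}$ is adjacent to neither~$i$ nor~$k$, then~$z$ is neither equal nor adjacent to~$g$,
\item if~$g \in \{i,k\}$, then~$k \not\to i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(i) holds since~$i \to g \to k$, and item~(ii) holds since~$g \to z$ implies~$i \to z$ while~$z \to g$ implies~$z \to k$.
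For~(iii), assume by duality that~$g = k$, so that~$i \onto k$.
If~$k \to i$, choose a factor~$k \onto h \into i$.
Then~$i \onto h \into i$, so that~$h = i$.
Hence~$i \onto k \onto i$, which contradicts~$i \ne k$.
\end{proof}

The second one locates a factor in the order of creation.

\begin{lemma}
\label{lem:smallFactor}
In a constructible digraph, each arrow~$i \to k$ with~$i \ne k$ has a factor~$g < \max(i,k)$.
\end{lemma}

\begin{proof}
Consider an extension by~$(A,B)$, with new vertex~$v$.
It preserves any relation~$x \onto y$ between old vertices: if~$y \to v$, then~$y \to e$ for some~$e \in B$, so that~$x \to e$ and~$x \to v$.
It preserves the relations~$x \into y$ by duality.
By induction, it is thus enough to treat the arrows between~$v$ and an old vertex~$k$, and we can assume by duality that~$v \to k$.
There is~$e \in A$ with~$e \to k$, and this arrow has a factor~$g$ among the old vertices.
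Since~$v \onto e$ by \cref{def:extension}, we obtain~$v \onto g \into k$.
\end{proof}

\begin{definition}
A set~$W$ of vertices of a system is \defn{closed} if it contains all factors of all arrows between vertices of~$W$.
A \defn{source} (resp.~\defn{sink}) of~$W$ is a vertex of~$W$ with no arrow from (resp.~to) another vertex of~$W$.
\end{definition}

For instance, \cref{lem:factors}\,(ii) shows that the vertices distinct from and not adjacent to a given vertex~$z$ form a closed set.
It is the vertex set of the link of~$z$ in the canonical join complex.


\subsection{Triangle-free conflict graphs}
\label{subsec:triangleFree}

A \defn{$3$-coloring} of a graph is a proper coloring of its vertices by~$\{1,2,3\}$.
Its \defn{increasing digraph} is obtained by orienting each edge towards its endpoint with the larger color, and adding all loops.

\begin{lemma}
\label{lem:threeLayers}
The increasing digraph of a $3$-coloring is constructible for any total order in which each vertex of color~$2$ is larger than all its neighbors.
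\end{lemma}

\begin{proof}
The neighbors of a vertex~$v$ which are smaller than~$v$ have color~$1$ or~$3$.
Let~$A$ be the set of those of color~$3$, and~$B$ be the set of those of color~$1$.
The vertices of~$A$ are sinks and the vertices of~$B$ are sources.
Hence~$\Out(A) = A$, $\In(B) = B$, and there is no arrow from~$A$ to~$B$.
The extension by~$(A,B)$ thus creates exactly the required arrows at~$v$.
\end{proof}

In the absence of triangles, there is no other possibility.
The coloring below is the one from the classical Gallai--Roy argument on orientations without long directed paths.

\begin{lemma}
\label{lem:triangleFree}
Let~$W$ be a closed set of a system which induces a triangle-free graph, and let~$g$ be a factor of an arrow~$i \to k$ between distinct vertices of~$W$.
Then either~$g = i$ and~$i$ is a source of~$W$, or~$g = k$ and~$k$ is a sink of~$W$.
Hence, the digraph induced on~$W$ is the increasing digraph of the $3$-coloring which assigns~$1$ to the sources of~$W$, $3$ to the other sinks of~$W$, and~$2$ to the remaining vertices.
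\end{lemma}

\begin{proof}
As~$W$ is closed and triangle-free, $g \in \{i,k\}$ by \cref{lem:factors}\,(i).
Assume by duality that~$g = k$, and suppose that~$k \to \ell$ for some~$\ell \ne k$ in~$W$.
Then~$\ell \ne i$ by \cref{lem:factors}\,(iii), and~$i \to \ell$ since~$i \onto k$.
This gives a triangle, so~$k$ is a sink of~$W$.
For the last sentence, note that~$i$ is not a sink and~$k$ is not a source, so that~$i$ has color at most~$2$ and~$k$ has color at least~$2$.
By the first part, they do not both have color~$2$.
\end{proof}

\begin{theorem}
\label{thm:triangleFree}
All $3$-colorable graphs are uniformly realizable.
Conversely, all realizable triangle-free graphs are $3$-colorable.
\end{theorem}

\begin{proof}
Apply \cref{lem:threeLayers} with the vertices of color~$2$ placed last, and \cref{lem:triangleFree} to the set of all vertices.
\end{proof}

\begin{example}
\label{exm:Grotzsch}
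The Gr\"otzsch graph is the Mycielski graph of the $5$-cycle.
It is triangle-free, it has $11$ vertices and independence number~$5$, and it is not $3$-colorable but becomes so when any edge is deleted.
By \cref{thm:triangleFree}, its complement is not the canonical join graph of any semidistributive lattice.
\end{example}

\begin{corollary}
\label{coro:degree}
All graphs of maximum degree at most~$3$ are uniformly realizable.
In contrast, deciding whether a graph of maximum degree~$4$ is realizable (resp.~uniformly realizable) is NP-hard.
\end{corollary}

\begin{proof}
By Brooks' theorem, a connected graph of maximum degree at most~$3$ is either $3$-colorable or the complete graph~$K_4$.
It is thus uniformly realizable by \cref{thm:triangleFree} or \cref{exm:distributive}, and we can construct the connected components one after the other.
The second sentence follows from \cref{thm:triangleFree}, since $3$-colorability is NP-complete for triangle-free graphs of maximum degree~$4$~\cite{MaffrayPreissmann}.
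\end{proof}

Prescribing the order makes the triangle-free case easy.
We call \defn{peak} a vertex which is larger than all its neighbors.

\begin{theorem}
\label{thm:triangleFreeOrdered}
A triangle-free graph on a totally ordered set is realizable in order if and only if deleting all its peaks leaves a bipartite graph.
\end{theorem}

\begin{proof}
The peaks form an independent set.
If the other vertices can be colored by~$1$ and~$3$, we color the peaks by~$2$ and apply \cref{lem:threeLayers}.
Conversely, consider a constructible digraph with a triangle-free underlying graph, and its $3$-coloring given by \cref{lem:triangleFree}.
If~$v$ has a neighbor~$u > v$, then an arrow between~$u$ and~$v$ has a factor distinct from~$u$ by \cref{lem:smallFactor}, so that~$v$ is a source or a sink by \cref{lem:triangleFree}.
Hence, all vertices of color~$2$ are peaks.
\end{proof}

\begin{example}
The cycle on~$1,2,3,4,5$ together with the edge~$\{5,6\}$ is uniformly realizable, but is not realizable in order since its only peak is~$6$.
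\end{example}


\subsection{Induced subgraphs and random graphs}
\label{subsec:induced}

With triangles, an arrow can factor through an auxiliary vertex, and the restriction on the chromatic number disappears.

\begin{proposition}
\label{prop:universal}
Any graph on~$n$ vertices is an induced subgraph of a uniformly realizable graph on~$2n$ vertices.
Hence, any flag complex is an induced subcomplex of the canonical join complex of a congruence uniform lattice.
\end{proposition}

\begin{proof}
Let~$H$ be a graph on~$\{1, \dots, n\}$.
We first create isolated vertices~$e_1, \dots, e_n$.
For~$k = 1, \dots, n$, we then create~$k$ by the extension by
\[
A_k \eqdef \set{e_\ell}{\ell < k \text{ and } \ell \text{ is adjacent to } k \text{ in } H}
\qquad\text{and}\qquad
B_k \eqdef \{e_k\}.
\]
By induction, just before this step we have~$\Out(e_\ell) = \{e_\ell, \ell\}$ for~$\ell < k$, and~$\Out(e_\ell) = \In(e_\ell) = \{e_\ell\}$ for~$\ell \ge k$.
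The extension is thus allowed, and it makes~$k$ adjacent to~$\ell < k$ exactly when~$\{k,\ell\}$ is an edge of~$H$.
\end{proof}

These auxiliary vertices are missing in a typical graph.

\begin{proposition}
\label{prop:random}
The proportion of realizable graphs among the graphs on~$\{1, \dots, n\}$ tends to~$0$ as~$n$ grows.
\end{proposition}

\begin{proof}
Let~$r \eqdef \lceil 3 \log_2 n \rceil$.
The probabilities that a uniformly random graph violates the three following conditions are at most~$n^3 (7/8)^{n-3}$, $n^{2r} 2^{-r^2}$ and~$n^r 2^{-r(r-1)/2}$, and thus tend to~$0$:
\begin{enumerate}[(a)]
\item for any distinct vertices~$i$, $k$ and~$g$, some other vertex is adjacent to~$g$ but to neither~$i$ nor~$k$,
\item there is no complete bipartite subgraph~$K_{r,r}$,
\item there is no independent set of size~$r$.
\end{enumerate}
Suppose that the underlying graph of a system satisfies~(a), (b) and~(c).
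By~(a) and \cref{lem:factors}\,(ii), each arrow~$i \to k$ satisfies~$i \onto k$ or~$i \into k$.
Let~$T$ be the set of vertices~$x$ with~$|\Out(x)| < 2r$, let~$S$ be the set of vertices~$x \notin T$ with~$|\In(x)| < 2r$, and let~$M$ be the set of remaining vertices.
For~$k \in M$, fewer than~$r$ vertices~$i$ satisfy~$i \onto k$, since~$r$ such vertices would form a~$K_{r,r}$ with~$r$ other vertices of~$\Out(k)$.
Dually, for~$i \in M$, fewer than~$r$ vertices~$k$ satisfy~$i \into k$.
Therefore, each of the sets~$S$, $M$ and~$T$ induces a graph of average degree at most~$4r$.
By Tur\'an's theorem, the largest of them contains an independent set of size at least~$n/(12r+3)$, which contradicts~(c) for large~$n$.
\end{proof}


\section{The complexity of the realization problem}
\label{sec:complexity}

In this section, we determine the complexity of the three realization problems of \cref{def:realizable} for complexes of bounded dimension.
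We first state the result and the satisfiability problem from which we reduce (\cref{subsec:statement}).
We then describe a construction which places independent copies of a gadget in the links of a complex of small dimension (\cref{subsec:frames}).
Finally, we provide a gadget for a prescribed order (\cref{subsec:gadgetOrdered}), and another one for the two unordered problems (\cref{subsec:gadgetUnordered}).


\subsection{Three realization problems}
\label{subsec:statement}

The independence complexes of the hard instances of \cref{coro:degree} have exponentially many faces, and the ordered problem is easy on these graphs by \cref{thm:triangleFreeOrdered}.
Our main result removes both limitations.

\begin{theorem}
\label{thm:main}
Given a graph~$G$ on~$\{1, \dots, n\}$, it is NP-complete to decide whether~$G$ is the canonical join graph of
\begin{enumerate}[(i)]
\item a finite semidistributive lattice,
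\item a congruence uniform lattice,
\item a congruence uniform lattice obtained by a sequence of interval doublings whose $i$th step creates the join irreducible~$i$.
\end{enumerate}
These problems remain NP-complete when the clique complex of~$G$ has dimension at most~$16$ for~(i) and~(ii), and at most~$4$ for~(iii).
\end{theorem}

The elements of a semidistributive lattice correspond to the faces of its canonical join complex.
On these restricted instances, any solution is thus a lattice of polynomial size, and the input may as well be the list of all faces of the complex.

The three problems belong to NP by \cref{prop:RST,prop:doubling}.
A certificate is a system for~(i), and a sequence of extensions for~(ii) and~(iii), and both are checked in polynomial time.
For hardness, we use the following variant of not-all-equal satisfiability.

\begin{definition}
A triple of truth values is \defn{mixed} if they are not all equal.
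A \defn{tripartite formula}~$\Phi$ consists of three disjoint sets of variables~$X_1, X_2, X_3$ and of clauses~$C_1, \dots, C_m$.
Each clause is a triple~$(\ell_1, \ell_2, \ell_3)$, where~$\ell_s$ is a variable of~$X_s$ or its negation.
We say that~$\Phi$ is \defn{satisfiable} if some truth assignment makes all clauses mixed.
\end{definition}

\begin{lemma}
\label{lem:tripartite}
Deciding whether a tripartite formula is satisfiable is NP-hard.
\end{lemma}

\begin{proof}
The problem is NP-complete for arbitrary triples of literals~\cite{Schaefer}.
Given such an instance, replace each variable~$x$ by three copies~$x_1, x_2, x_3$, and use the $s$th copies in the $s$th position of each clause.
The additional clauses~$(x_1, \bar x_2, x_3)$ and~$(x_1, \bar x_2, \bar x_3)$ are both mixed exactly when~$x_1 = x_2$, and the additional clauses~$(x_1, x_2, \bar x_3)$ and~$(\bar x_1, x_2, \bar x_3)$ are both mixed exactly when~$x_2 = x_3$.
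\end{proof}


\subsection{Frames}
\label{subsec:frames}

We encode the value of a variable~$x$ by the direction of an edge~$\{x, \bar x\}$ of the conflict graph.

\begin{definition}
A \defn{gadget} is a graph~$\Gamma$ with six \defn{terminals}~$t_1, \bar t_1, t_2, \bar t_2, t_3, \bar t_3$ which induce exactly the three edges~$\{t_s, \bar t_s\}$.
Its other vertices are \defn{inner}.
A \defn{state} is a digraph on the terminals with exactly one arrow on each of these three edges, and no other arrow apart from the loops.
We say that~$t_s$ is \defn{true} if~$t_s \to \bar t_s$ and \defn{false} otherwise, and that the state is \defn{mixed} if the values of~$t_1, t_2, t_3$ are mixed.
A \defn{completion} of a state is a sequence of extensions of this state which creates the inner vertices, in some order, and results in a digraph with underlying graph~$\Gamma$.
\end{definition}

\begin{definition}
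\label{def:frame}
Let~$\Phi$ be a tripartite formula and~$\Gamma$ be a gadget.
The \defn{frame}~$H(\Phi, \Gamma)$ is the graph with
\begin{itemize}
\item \defn{base vertices} forming four cliques with no edge between them, namely the sets ${\Lambda_s \eqdef \set{x, \bar x}{x \in X_s}}$ for~$s \in \{1,2,3\}$, and a set~$\Sigma \eqdef \{\sigma_1, \dots, \sigma_{m-1}\}$,
\item for each clause~$C = (\ell_1, \ell_2, \ell_3)$, a copy~$N_C$ of the inner vertices of~$\Gamma$ and a \defn{marker}~$z_C$.
\end{itemize}
The \defn{cell}~$W_C \eqdef \{\ell_1, \bar\ell_1, \ell_2, \bar\ell_2, \ell_3, \bar\ell_3\} \cup N_C$ induces a copy of~$\Gamma$, where~$\ell_s$ plays the role of~$t_s$ and~$\bar\ell_s$ that of~$\bar t_s$.
The marker~$z_C$ has no neighbor in~$W_C$.
Finally, each vertex of~$N_C \cup \{z_C\}$ is adjacent to all vertices outside of~$W_C \cup \{z_C\}$.
\end{definition}

For a fixed gadget, the frame is computed from~$\Phi$ in polynomial time.
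Our first observation is that its independent sets are small, and that its cells can be analyzed separately.

\begin{proposition}
\label{prop:cells}
Let~$\alpha$ be the independence number of~$\Gamma$.
Then
\begin{enumerate}[(i)]
\item the independent sets of~$H(\Phi, \Gamma)$ have size at most~$\alpha + 1$,
\item in any system with underlying graph~$H(\Phi, \Gamma)$, all cells are closed.
\end{enumerate}
\end{proposition}

\begin{proof}
An independent set of base vertices has size at most~$4 \le \alpha + 1$.
An independent set which meets~$N_C \cup \{z_C\}$ is contained in~$W_C \cup \{z_C\}$.
This proves~(i).
Since~$W_C$ is the set of vertices distinct from and not adjacent to~$z_C$, item~(ii) follows from \cref{lem:factors}\,(ii).
\end{proof}

Conversely, completions in the different cells can be combined.
In lattice terms, we start from a product of four chains, and we double intervals in one small box for each clause.
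The fourth chain keeps these boxes apart.

\begin{proposition}
\label{prop:gluing}
Assume that~$\Phi$ is satisfiable and that each mixed state of~$\Gamma$ has a completion.
Then~$H(\Phi, \Gamma)$ is the underlying graph of a constructible digraph.
Its vertices are created as follows: first the base vertices in any prescribed order, and then, for~$C = C_1, \dots, C_m$, the vertices of~$N_C$ in the order of a completion, followed by~$z_C$.
\end{proposition}

\begin{proof}
Fix a satisfying assignment.
Let~$\prec$ be a poset on the base vertices formed by four disjoint chains~$\Lambda_1$, $\Lambda_2$, $\Lambda_3$ and~$\sigma_1 \prec \dots \prec \sigma_{m-1}$, in which the two literals of each variable are consecutive, with the true one above the false one.
By \cref{exm:distributive}, the digraph of~$\prec$ is constructible for any order.
It induces a mixed state on the terminals of each cell.

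Assume that~$C_1, \dots, C_{j-1}$ have been treated, and let~$C \eqdef C_j = (\ell_1, \ell_2, \ell_3)$.
Choose a completion of the state of~$W_C$, followed by the extension by~$(\varnothing, \varnothing)$ which creates~$z_C$.
We call this sequence the local construction, and we denote by~$(A_u, B_u)$ the pair that it uses to create~$u \in N_C \cup \{z_C\}$.
The base vertices outside of~$W_C$ are partitioned into
\begin{align*}
P & \eqdef \set{\sigma_i}{i < j} \cup \set{\ell}{\ell \prec \ell_s \text{ and } \ell \prec \bar\ell_s \text{ for some } s}, \\
Q & \eqdef \set{\sigma_i}{i \ge j} \cup \set{\ell}{\ell \succ \ell_s \text{ and } \ell \succ \bar\ell_s \text{ for some } s}.
\end{align*}
In the whole digraph, we create each vertex~$u \in N_C \cup \{z_C\}$ by the extension by~$(A_u \cup P, B_u \cup Q)$.
Denoting by~$U$ the set of vertices of~$W_C \cup \{z_C\}$ created so far, we claim that at each step
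\begin{enumerate}[(a)]
\item the digraph induced on~$U$ is that of the local construction,
\item there is no arrow from~$P$ to~$U \cup Q$, and no arrow from~$U$ to~$Q$.
\end{enumerate}
Both hold at the beginning, by definition of~$\prec$ and because extensions do not modify the arrows between old vertices.
If they hold before the creation of~$u$, then there is no arrow from~$A_u \cup P$ to~$B_u \cup Q$, so the extension is allowed.
By~(b), the sets~$\Out(P)$ and~$\In(Q)$ are disjoint from~$U$, so that the new arrows between~$u$ and~$U$ are those of the local construction.
By~(b) again, $\Out(A_u \cup P)$ is disjoint from~$Q$ and~$\In(B_u \cup Q)$ is disjoint from~$P$, so that there is no arrow from~$u$ to~$Q$ or from~$P$ to~$u$.
This proves the claim.

It remains to see that~$u$ is adjacent to all older vertices outside of~$U$.
We have~$u \to y$ for all~$y \in P$, and~$y \to u$ for all~$y \in Q$.
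Finally, if~$u' \in N_{C_i} \cup \{z_{C_i}\}$ for some~$i < j$, then~$\sigma_i \to u'$ since~$\sigma_i$ belongs to the set~$Q$ of the clause~$C_i$.
As~$\sigma_i$ belongs to the set~$P$ of the clause~$C_j$, we obtain~$u \to u'$.
\end{proof}


\subsection{A gadget for a prescribed order}
\label{subsec:gadgetOrdered}

Our first gadget is a triangle attached to three of the terminals.

\begin{definition}
Write~$p \eqdef t_1$, $q \eqdef t_2$ and~$r \eqdef \bar t_3$.
The gadget~$\Gamma_1$ has three inner vertices~$u < v < w$, and its edges, besides those between terminals, are
\[
\{u,v\}, \; \{u,w\}, \; \{v,w\}, \qquad \{u,p\}, \; \{u,q\}, \qquad \{v,p\}, \; \{v,r\}, \qquad \{w,q\}.
\]
\end{definition}

In a state, each of~$p$, $q$ and~$r$ is either a source or a sink.
The state fails to be mixed exactly when~$p$ and~$q$ are of the same kind and~$r$ is of the other kind.

\begin{lemma}
\label{lem:complete1}
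Each mixed state of~$\Gamma_1$ has a completion which creates~$u$, $v$ and~$w$ in this order.
\end{lemma}

\begin{proof}
By duality, we can assume that~$q$ is a sink.
We then use the following pairs~$(A,B)$:
\[
\begin{array}{cc|ccc}
p & r & u & v & w \\
\hline
\text{source} & \text{sink} & (\{q\}, \{p\}) & (\{r\}, \{u\}) & (\{u\}, \varnothing) \\
\text{source} & \text{source} & (\{q\}, \{p\}) & (\varnothing, \{u, r\}) & (\{u\}, \varnothing) \\
\text{sink} & \text{sink} & (\{p,q\}, \varnothing) & (\{p,r\}, \{u\}) & (\{q\}, \{v\})
\end{array}
\]
The terminals appearing in a set~$A$ are sinks and those appearing in a set~$B$ are sources, and they remain so.
In particular, there is never an arrow from~$A$ to~$B$.
In the first two rows, we have $\In(u) = \{u,p\}$ when~$v$ is created, and~$\Out(u) = \{u,v,q\}$ when~$w$ is created.
In the last row, we have~$\In(u) = \{u\}$ when~$v$ is created, and~$\In(v) = \{u,v\}$ when~$w$ is created.
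In all cases, the underlying graph is~$\Gamma_1$.
\end{proof}

\begin{lemma}
\label{lem:sound1}
Let~$W$ be a closed set of a constructible digraph which induces a copy of~$\Gamma_1$, where all terminals are smaller than~$u < v < w$.
Then the terminals induce a mixed state.
\end{lemma}

\begin{proof}
Let~$t \in \{p,q,r\}$, and let~$t'$ be the terminal adjacent to~$t$.
Note that~$t$ is the only neighbor of~$t'$ in~$W$.
We first show that if~$t \to t'$, then~$t$ is a source of~$W$.
As the edge~$\{t,t'\}$ is in no triangle of~$W$, we have~$t' \not\to t$ by \cref{lem:factors}\,(i) and~(iii).
Hence, if~$t$ is not a source of~$W$, the smallest vertex~$x \ne t$ of~$W$ with~$x \to t$ is inner.
By \cref{lem:smallFactor}, this arrow has a factor~$g < x$, which belongs to~$W$.
Since~$g \to t$, the minimality of~$x$ gives~$g = t$.
Thus~$x \onto t \to t'$, so that~$x \to t'$, which is impossible.
Dually, if~$t' \to t$, then~$t$ is a sink of~$W$.
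In particular, the terminals induce a state.

Suppose that this state is not mixed.
By duality, we can assume that~$p$ and~$q$ are sinks of~$W$ while~$r$ is a source of~$W$.
We thus have the arrows
\[
u \to p, \qquad u \to q, \qquad v \to p \qquad\text{and}\qquad r \to v.
\]
We now apply \cref{lem:smallFactor} three times, keeping in mind that all factors lie in~$W$.
\begin{itemize}
\item If~$v \to u$, this arrow has a factor~$g < v$. Since~$g \to u$, we have~$g = u$. Then~$v \onto u \to q$ gives~$v \to q$, which is impossible. Hence~$v \not\to u$.
\item If~$w \to v$, this arrow has a factor~$g < w$. Since~$g \to v$, we have~$g \in \{u,v,r\}$. Then~$w \onto g$ gives~$w \to p$ in the first two cases and~$w \to r$ in the last one, which is impossible.
\item If~$v \to w$, this arrow has a factor~$g < w$. Since~$v \to g$ and~$v \not\to u$, we have~$g \in \{v,p\}$. Then~$g \into w$ gives~$r \to w$ in the first case and~$p \to w$ in the second one, which is impossible.
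\end{itemize}
This is a contradiction, as~$v$ and~$w$ are adjacent.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}\,(iii)]
Given a tripartite formula~$\Phi$, order the vertices of~$H(\Phi, \Gamma_1)$ by listing first the base vertices, and then the vertices~$u, v, w, z_C$ of each clause~$C$ in turn.
If~$\Phi$ is satisfiable, this graph is realizable in order by \cref{lem:complete1,prop:gluing}.
Conversely, assume that it is the underlying graph of a constructible digraph for this order, and declare a variable~$x$ true when~$x \to \bar x$.
By \cref{prop:cells}\,(ii) and \cref{lem:sound1}, the terminals of each cell induce a mixed state, so that this assignment satisfies~$\Phi$.
Hardness thus follows from \cref{lem:tripartite}, taking for~$G$ the complement of the frame.
Finally, the vertices of~$\Gamma_1$ are covered by three edges and one triangle, so that the cliques of~$G$ have size at most~$5$ by \cref{prop:cells}\,(i).
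\end{proof}


\subsection{A gadget for arbitrary systems}
\label{subsec:gadgetUnordered}

Without a prescribed order, we cannot rely on \cref{lem:smallFactor}, and we use \cref{lem:triangleFree} instead.
We take the usual gadget which reduces not-all-equal satisfiability to $3$-colorability, and we break its triangles.
Let~$E$ be the Gr\"otzsch graph with one edge deleted, and call \defn{ends} of~$E$ the two endpoints of this edge.
By \cref{exm:Grotzsch}, the graph~$E$ is triangle-free and $3$-colorable, its ends are not adjacent, and they receive the same color in all its $3$-colorings.
Its independence number is at most~$6$.

\begin{definition}
The inner vertices of the gadget~$\Gamma_2$ consist of a copy of~$E$ with ends~$c$ and~$c'$, a disjoint copy of~$E$ with ends~$d_1$ and~$d_1'$, and two further vertices~$d_2$ and~$d_3$.
Besides the edges between terminals and the edges of the two copies of~$E$, it has the edges
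\[
\{d_1, d_2\}, \; \{d_2, d_3\}, \; \{d_3, d_1'\}
\qquad\text{and}\qquad
\{c, t_s\}, \; \{c', \bar t_s\}, \; \{d_s, t_s\} \quad \text{for } s \in \{1,2,3\}.
\]
\end{definition}

The graph~$\Gamma_2$ is triangle-free, and its independence number is at most~$3 + 6 + 6 + 1 = 16$.

\begin{lemma}
\label{lem:complete2}
Each mixed state of~$\Gamma_2$ has a completion.
\end{lemma}

\begin{proof}
Color the sources of the state by~$1$ and its sinks by~$3$, and color~$c$ and~$c'$ by~$2$.
As the state is mixed, there are~$s$ and~$s'$ such that~$t_s$ has color~$1$ and~$t_{s'}$ has color~$3$.
Color~$d_s$ by~$3$, $d_{s'}$ by~$1$, and the third vertex of~$\{d_1, d_2, d_3\}$ by~$2$, and give~$d_1'$ the color of~$d_1$.
This extends to both copies of~$E$, and thus to a $3$-coloring of~$\Gamma_2$ whose increasing digraph restricts to the given state.
We conclude by \cref{lem:threeLayers}, placing the terminals first and the vertices of color~$2$ last.
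\end{proof}

\begin{lemma}
\label{lem:sound2}
Let~$W$ be a closed set of a system which induces a copy of~$\Gamma_2$.
Then the terminals induce a mixed state.
\end{lemma}

\begin{proof}
By \cref{lem:triangleFree}, the digraph induced on~$W$ is the increasing digraph of a $3$-coloring of~$\Gamma_2$.
In particular, the terminals induce a state.
The vertices~$c$ and~$c'$ have the same color, so the terminals only use the two other colors, and~$t_s$ is true exactly when it has the smaller of these two.
The vertices~$d_1$ and~$d_1'$ have the same color, so~$d_1$, $d_2$ and~$d_3$ use all three colors.
As~$t_s$ is adjacent to~$d_s$, the terminals~$t_1$, $t_2$ and~$t_3$ cannot all have the same color.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}\,(i) and~(ii)]
If a tripartite formula~$\Phi$ is satisfiable, then~$H(\Phi, \Gamma_2)$ is uniformly realizable, and thus realizable, by \cref{lem:complete2,prop:gluing}.
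Conversely, assume that it is the underlying graph of a system, and declare a variable~$x$ true when~$x \to \bar x$.
This assignment satisfies~$\Phi$ by \cref{prop:cells}\,(ii) and \cref{lem:sound2}.
Both problems are thus NP-hard by \cref{lem:tripartite}, and the cliques of the complement of the frame have size at most~$17$ by \cref{prop:cells}\,(i).
\end{proof}

\begin{remark}
The last proof shows that recognizing canonical join graphs is NP-hard for \textbf{any} class of lattices which contains the congruence uniform lattices and is contained in the semidistributive lattices.
We have not tried to optimize the dimensions in \cref{thm:main}.
All complexes of dimension~$0$ are realized by chains, and we do not know the smallest dimension in which the three problems become NP-complete.
\end{remark}


\begin{thebibliography}{RST21}

\bibitem[AP21]{AlbertinPilaud}
D.~Albertin and V.~Pilaud.
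\newblock The canonical complex of the weak order.
\newblock \texttt{arXiv:2111.11553}, 2021.

\bibitem[Bar19]{Barnard}
E.~Barnard.
\newblock The canonical join complex.
\newblock {\em Electron. J. Combin.}, 26(1):Paper 1.24, 2019.
\newblock \texttt{arXiv:1610.05137}.

\bibitem[Day79]{Day}
A.~Day.
\newblock Characterizations of finite lattices that are bounded-homomorphic images or sublattices of free lattices.
\newblock {\em Canad. J. Math.}, 31(1):69--78, 1979.

\bibitem[FJN95]{FreeseJezekNation}
R.~Freese, J.~Je\v{z}ek, and J.~B. Nation.
\newblock {\em Free lattices}, volume~42 of {\em Mathematical Surveys and Monographs}.
\newblock American Mathematical Society, 1995.

\bibitem[MP96]{MaffrayPreissmann}
F.~Maffray and M.~Preissmann.
\newblock On the NP-completeness of the $k$-colorability problem for triangle-free graphs.
\newblock {\em Discrete Math.}, 162:313--317, 1996.

\bibitem[Rea15]{Reading}
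N.~Reading.
\newblock Noncrossing arc diagrams and canonical join representations.
\newblock {\em SIAM J. Discrete Math.}, 29(2):736--750, 2015.

\bibitem[RST21]{ReadingSpeyerThomas}
N.~Reading, D.~E. Speyer, and H.~Thomas.
\newblock The fundamental theorem of finite semidistributive lattices.
\newblock {\em Selecta Math. (N.S.)}, 27:Paper 59, 2021.
\newblock \texttt{arXiv:1907.08050}.

\bibitem[Sch78]{Schaefer}
T.~J. Schaefer.
\newblock The complexity of satisfiability problems.
\newblock In {\em Proceedings of the 10th Annual ACM Symposium on Theory of Computing}, pages 216--226, 1978.

\bibitem[Seg25]{Segovia}
A.~Segovia.
\newblock Extremality in semidistributive lattices.
\newblock \texttt{arXiv:2511.18540}, 2025.

\end{thebibliography}

\end{document}
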